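\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb P}\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\C}{\mathcal C}\newcommand{\V}{\mathcal V}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Irregular multiple planes, weak combinatorial type, and uniform torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\C\subset\PP^2$ be a reduced curve with at most three local branches at each point. Let $\chi$ be a character of finite order $n$ of its complement, ramified along every component. Suppose that the prime factors of $n$ exceed an explicit bound, which depends on the local singularity types but not on the degree or the number of components. We prove that $\chi$ has non-zero first cohomology if and only if $\C$ is the union of three members of a pencil and $\chi$ comes from that pencil. As a consequence, the irregularity of abelian covers of such orders depends only on the weak combinatorial type of $\C$, and is given by a closed formula. For curves with simple singularities of bounded Milnor number we also treat all orders: the non-coordinate components of the characteristic variety are subtori translated by points of uniformly bounded order.
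\end{abstract}

\maketitle

\section{Introduction}

The weak combinatorial type of a reduced curve $\C\subset\PP^2$ records the degrees and genera of its irreducible components, the local branches of each component at each singular point, and the intersection numbers between branches of different components. Cogolludo-Agust\'in and Matei~\cite{CM} proved that it determines the cohomology algebra of $S_\C:=\PP^2\setminus\C$, and that $S_\C$ is formal. It therefore determines the components through the trivial character of the characteristic variety
\[
\V(\C):=\{\chi\in\operatorname{Hom}(\pi_1(S_\C),\CC^*)\mid H^1(S_\C,\CC_\chi)\neq0\}.
\]

The other components are translated subtori and isolated points. They are not combinatorial, as Zariski's sextics show, and they need not come from pencils~\cite{AC,ACM}. For irreducible curves the damage is limited. By the theorems of Zariski~\cite{Z} and Libgober~\cite{L82}, the orders of the points of $\V(\C)$ are then bounded in terms of the local singularity types. For reducible curves the same argument gives no such bound. Local characteristic varieties contain subtori, and the conditions imposed by the singular points can have solutions of arbitrarily large prime order as the number of components grows (see \S\ref{ex-local}).

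In this paper we prove two results that are uniform in the degree and in the number of components. Call a character \emph{non-coordinate} if it is non-trivial on the meridian of every component. These are the characters that govern the irregularity of abelian covers of $\PP^2$.

The first result, Theorem~\ref{thm-main}, concerns curves with at most three local branches at each point; the branches themselves may be arbitrarily singular. We read off an integer $h$ from the local resolution graphs, and consider orders $n$ whose prime factors all exceed $\max\{5,3h^4\}$. \emph{A non-coordinate character of such an order lies in $\V(\C)$ if and only if $\C$ is the union of three members of a pencil and the character is pulled back by that pencil.} Hence the irregularity of abelian covers of these orders depends only on the weak combinatorial type, and cannot distinguish a Zariski pair. For the cover with group $H_1(S_\C,\ZZ/n)$ the irregularity is
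\[
q=\nu(\C)\,\frac{(n-1)(n-2)}2,
\]
where $\nu(\C)$ counts the pencils with three members supported on $\C$ (Corollary~\ref{cor-irr}).

The second result, Theorem~\ref{thm-uniform}, has no restriction on the order. It shows in particular that \emph{for every $\mu$ there is an integer $N$ such that, for all curves with simple singularities of Milnor number at most $\mu$, every non-coordinate component of $\V(\C)$ is a subtorus translated by a point of order dividing $N$.} It also applies to curves with arbitrary singularities, and then $N$ depends in addition on the number of components passing through the more complicated ones.

Irregular double planes are composed with pencils by the classical theorem of de Franchis; see~\cite{CC} for cyclic covers of higher order. For a fixed curve, Libgober~\cite{L01} describes the non-coordinate components through superabundances attached to polytopes of quasiadjunction, and the irregularity of the congruence covers is a quasi-polynomial in $n$~\cite{H,N}. Those results do not bound the torsion, or the period, independently of the curve. Combinatorial upper bounds at characters of prime power order are given in~\cite{CMa}. For line arrangements and characters with equal monodromies, see~\cite{PS} for the case of triple points and~\cite{XYZ} for a bound on the order. The comparison of the Albanese variety of a multiple plane with local Albanese varieties, and the role of complex multiplication, are due to Cogolludo-Agust\'in and Libgober~\cite{CL}, to Libgober~\cite{L15}, and to Artal, Cogolludo-Agust\'in and Libgober~\cite{ACL}. Our use of the Hodge index theorem is close to that in~\cite{XYZ}. The new step is to compare different singular points with one another.

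The proofs run as follows. We map the cyclic cover defined by $\chi$ to a factor $A$ of its Albanese variety, and call an exceptional curve of a resolution of $\C$ a \emph{base divisor} if its preimage is not contracted. The image in $A$ is a curve as soon as a certain system of linear equations, with one equation for each base divisor, has a non-zero rational solution. The character gives only a solution modulo $n$. However, when the cover of a base divisor has three branch points, it determines the Hodge type of $A$. All such base divisors must therefore have the same Hodge type. This leaves so few possible values for $\chi$ on the meridians that the solution modulo $n$ can be lifted.

We do not settle the general problem. The argument does not reach curves with unboundedly many components through points with four or more branches, and it says nothing about coordinate components. In particular, it leaves open whether $\V(\C)$ is combinatorial for line arrangements.

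\section{Settings}

\subsection{Characters and pencils}
Let $\C=\C_1\cup\dots\cup\C_r$, and let $C_i$ be an equation of $\C_i$, of degree $d_i$. A character is given by its values $(t_1,\dots,t_r)$ on the meridians, subject to $\prod t_i^{d_i}=1$. For a character of finite order we write $t_i=\exp(2\pi\sqrt{-1}\,w_i)$ with $w\in(\QQ/\ZZ)^r$. A component of $\V(\C)$ is \emph{non-coordinate} if it contains a non-coordinate character. By a \emph{pencil} we mean a pencil of plane curves with irreducible general member. We use two known facts.

\begin{theorem}[\cite{Ar,ACM}]\label{thm-known}
The irreducible components of $\V(\C)$ are subtori translated by torsion points. Those of positive dimension through $1$ are the tori $f^*\operatorname{Hom}(\pi_1(\PP^1\setminus Z),\CC^*)$, where $f$ is a pencil whose set $Z$ of members supported on $\C$ has at least three elements.
\end{theorem}

\begin{theorem}[\cite{CM}, together with \cite{DPS}]\label{thm-cm}
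The components of $\V(\C)$ through $1$, as subsets of $(\CC^*)^r$, depend only on the weak combinatorial type of $\C$.
\end{theorem}

\subsection{Resolutions and directions}
A \emph{resolution} of $\C$ is a composition $\pi:X\to\PP^2$ of blow-ups over points of $\C$ such that $D:=\pi^{-1}(\C)$ has simple normal crossings and the strict transforms of the $\C_i$ are pairwise disjoint. Let $u=(u_1,\dots,u_r)$ have entries in any abelian group. For an irreducible curve $\Gamma\subset X$ put
\[
m_\Gamma(u):=\sum_i \operatorname{mult}_\Gamma(\pi^*\C_i)\,u_i .
\]
Thus $m_\Gamma(w)$ is the monodromy around $\Gamma$ of the character given by $w$. If $\delta$ is a local branch of $\C_i$, we write $u_\delta:=u_i$.

Let $E$ be an exceptional curve over $P\in\C$. Remove $E$ from the dual tree at $P$, in which the branches are included as vertices. The connected components that remain are the \emph{directions} at $E$. Let $\Gamma_j$ be the neighbor of $E$ in the direction $j$. Since $\pi^*\C_i\cdot E=0$, one has
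\begin{equation}\label{eq-zero}
E^2\,m_E(u)+\sum_j m_{\Gamma_j}(u)=0 .
\end{equation}

Let $Q_j$ be minus the intersection matrix of the exceptional curves in the direction $j$, and put $\Delta_j:=\det Q_j$. This matrix is positive definite, with non-positive off-diagonal entries and connected graph. Hence all entries of its adjugate are positive integers. Let $e_j$ be the entry $(\Gamma_j,\Gamma_j)$ of the adjugate. For a branch $\delta$ in the direction $j$, meeting the exceptional curve $F$, let $c_\delta$ be the entry $(\Gamma_j,F)$. If $\Gamma_j$ is itself a branch $\delta$, put $\Delta_j=c_\delta=1$ and $e_j=0$.

\begin{lemma}\label{lem-dir}
For every $u$ and every direction $j$ at $E$,
\begin{equation}\label{eq-dir}
\Delta_j\,m_{\Gamma_j}(u)=e_j\,m_E(u)+\sum_{\delta\in j}c_\delta u_\delta .
\end{equation}
If $u\in\QQ^r$, then $m_E(u)=0$ if and only if $\sum_j\sum_{\delta\in j}(c_\delta/\Delta_j)\,u_\delta=0$.
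\end{lemma}

\begin{proof}
The relations~\eqref{eq-zero} for the exceptional curves in the direction $j$ form a linear system with matrix $Q_j$. Multiplying by the adjugate gives~\eqref{eq-dir}. Substituting in~\eqref{eq-zero} for $E$, the double sum equals $(-E^2-\sum_j e_j/\Delta_j)\,m_E(u)$. The coefficient is a Schur complement in a positive definite matrix, so it is non-zero.
\end{proof}

\begin{definition}\label{def-height}
The \emph{height} $h$ of $\pi$ is the largest of the integers $1$, $\Delta_j$, $c_\delta$, taken over all exceptional curves. An integer $n$ is \emph{admissible} for $\pi$ if all its prime factors exceed $\max\{5,3h^4\}$.
\end{definition}

The height of the minimal resolution depends only on the set of topological types of the singularities. It equals $1$ for curves with nodes and ordinary triple points. If $\C'\subset\C$ is a union of components, the blow-ups of $\pi$ lying over $\C'$ form a resolution of $\C'$ of height at most $h$.

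\subsection{Cyclic covers and base divisors}\label{sec-cover}
Let $\chi$ be a non-coordinate character of order $n$, given by $w$. Let $Y\to X$ be the associated normal cyclic cover, with group $G=\frac1n\ZZ/\ZZ$. The surface $Y$ has cyclic quotient singularities; let $\tilde Y$ be its minimal resolution.

\begin{lemma}\label{lem-eigen}
$H^1(S_\C,\CC_\chi)$ is isomorphic to the eigenspace of $H^1(\tilde Y,\CC)$ for a faithful character of $G$.
\end{lemma}

\begin{proof}
It is such an eigenspace of $H^1(Y^\circ,\CC)$, where $Y^\circ$ is the preimage of $S_\C$. Consider the exact sequence
\[
0\to H^1(\tilde Y,\CC)\to H^1(Y^\circ,\CC)\to\bigoplus_Z\CC\,[Z]\to H^2(\tilde Y,\CC),
\]
where $Z$ runs over the components of $\tilde Y\setminus Y^\circ$. Those dominating some $\C_i$ have non-trivial stabilizer, so they do not contribute to a faithful eigenspace. The others are contracted in $\PP^2$, so their classes are linearly independent.
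\end{proof}

Assume from now on that $\chi\in\V(\C)$. A \emph{factor} of $\chi$ is a minimal non-zero $G$-stable Hodge substructure $V\subset H^1(\tilde Y,\QQ)$ on which $G$ acts through faithful characters. By Lemma~\ref{lem-eigen} and semisimplicity, factors exist, and they span all the faithful eigenspaces.

Fix a factor $V$. It defines a quotient $A$ of the Albanese variety with $H^1(A,\QQ)=V$, and a non-constant map $a:\tilde Y\to A$. This map is equivariant for an affine action of $G$ on $A$. It factors through $Y$, because the exceptional curves of $\tilde Y\to Y$ are rational.

A non-trivial element of $G$ has no eigenvalue $1$ on $V$, so it has finitely many fixed points in $A$. Hence $a$ contracts the curves over any $\Gamma$ with $m_\Gamma(w)\ne0$. In particular, it contracts those over the strict transforms of the $\C_i$.

\begin{definition}
An exceptional curve $E$ of $\pi$ is a \emph{base divisor} (for $V$) if the curves of $Y$ over $E$ are not contracted by $a$. We put
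\[
\Lambda:=\{u\in\ZZ^r\mid m_E(u)=0\text{ for every base divisor }E\}.
\]
\end{definition}

\begin{proposition}\label{prop-base}\mbox{}
\begin{enumerate}
\item If $E$ is a base divisor, then $m_E(w)=0$. The normalized preimage $\hat E$ of $E$ is a $G$-cover of $E$, possibly disconnected, with local monodromies $m_{\Gamma_j}(w)$. The restriction $V\to H^1(\hat E,\QQ)$ is injective, and at least three of the $m_{\Gamma_j}(w)$ are non-zero.
\item Every $\C_i$ contains a point over which there is a base divisor.
\item Suppose $\Lambda\neq0$. Then there are a morphism $f:X\to\PP^1$ with connected fibers and a connected $G$-cover $\Sigma\to\PP^1$, with at least three branch points, such that $Y$ is the normalization of $X\times_{\PP^1}\Sigma$ and $V\subset H^1(\Sigma,\QQ)$. The horizontal components of $D$ are exactly the base divisors. For $u\in\Lambda$ one has $\sum d_iu_i=0$, and $\prod C_i^{u_i}$ is a rational function of $f$.
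\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have seen that $m_E(w)=0$, and the description of $\hat E$ follows. The restriction is a non-zero equivariant morphism of Hodge structures, so it is injective by minimality of $V$. A cyclic cover of $\PP^1$ with at most two branch points is a union of rational curves, which gives the last claim.

(2) Let $\Theta$ and $H$ be the pull-backs to $\tilde Y$ of an ample class on $A$ and of a line. The class $\Theta$ is nef and non-zero, and $H$ is nef and big. Thus $\Theta\cdot H>0$ by the Hodge index theorem. For $u\in\Lambda$, the pull-back $M_u$ of $\sum u_i\C_i$ is supported on curves contracted by $a$. Therefore
\[
0=\Theta\cdot M_u=\Big(\sum d_iu_i\Big)\,\Theta\cdot H,
\]
and so $\sum d_iu_i=0$. In particular $\Lambda$ contains no coordinate vector, which is (2).

(3) If $0\ne u\in\Lambda$, then $M_u\neq0$ and $M_u^2=0$. The curves contracted by a generically finite morphism have negative definite intersection form. Hence the image of $a$ is a curve.

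Let $Y\to\Sigma$ be the Stein factorization of $a$. Then $V\subset H^1(\Sigma,\QQ)$. So $\Sigma$ has positive genus, and $G$ acts faithfully on it. Taking quotients gives $f:X\to\Sigma/G=\PP^1$, with connected fibers. The induced map $Y\to X\times_{\PP^1}\Sigma$ is an equivariant map between $G$-covers of $X$, hence birational. There are at least three branch points because $\Sigma$ is not rational.

A curve of $X$ is horizontal if and only if the curves over it are not contracted by $a$. In particular the divisor of $\prod C_i^{u_i}$ on $X$ is vertical, so this function is constant on the general fiber.
\end{proof}

In case (3), let $\rho_t\in G$ be the local monodromy of $\Sigma$ at $t\in\PP^1$. If $\Gamma$ has multiplicity $m\ge1$ in the fiber $f^*t$, then
\begin{equation}\label{eq-fiber}
m_\Gamma(w)=m\,\rho_t .
\end{equation}
This includes the curves $\Gamma\not\subset D$, for which the left-hand side is zero.

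\section{Hodge types of base divisors}

For $x\in\RR/\ZZ$, let $\langle x\rangle\in[0,1)$ be its representative. A \emph{triple} is a list $(x_1,x_2,x_3)$ of non-zero elements of $\QQ/\ZZ$ with sum zero. Two triples $x$ and $y$ have \emph{the same type} if
\[
\textstyle\sum_s\langle\sigma x_s\rangle=\sum_s\langle\sigma y_s\rangle
\]
for every integer $\sigma$ prime to the orders of all their entries. Each side is $1$ or $2$.

If exactly three of the monodromies $m_{\Gamma_j}(w)$ at a base divisor $E$ are non-zero, then they form a triple by~\eqref{eq-zero}. We call it the triple of $E$.

\begin{proposition}\label{prop-type}
For a fixed factor $V$, the triples of any two base divisors that have one are of the same type.
\end{proposition}

\begin{proof}
Let $x$ be the triple of $E$. We use the Chevalley--Weil formula. Index the faithful characters of $G$ by $\sigma\in(\ZZ/n)^*$; the indexing does not depend on $E$. Then the $\sigma$-eigenspace of $H^1(\hat E,\CC)$ is a line, and its $(1,0)$-part has dimension $\sum_s\langle\sigma x_s\rangle-1$.

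The space $V$ is a non-zero $\QQ(\zeta_n)$-vector space, so all its faithful eigenspaces are non-zero. It injects into $H^1(\hat E,\QQ)$, so its $\sigma$-eigenspace is this line. Hence $\sum_s\langle\sigma x_s\rangle$ is determined by $V$.
\end{proof}

Triples of the same type were first compared by Koblitz and Rohrlich~\cite{KR}. We use the following result, which is the case of Fermat fourfolds in a theorem of Aoki.

\begin{theorem}[{\cite[Theorem A]{Ao}}]\label{thm-aoki}
Suppose that every prime factor of $n$ is at least $7$. Let $b_1,\dots,b_6$ be non-zero elements of $\frac1n\ZZ/\ZZ$ such that $\sum_s\langle\sigma b_s\rangle=3$ for all $\sigma\in(\ZZ/n)^*$. Then they can be arranged in three pairs, each of sum zero.
\end{theorem}

\begin{corollary}\label{cor-perm}
For such $n$, two triples in $\frac1n\ZZ/\ZZ$ of the same type are equal up to a permutation.
\end{corollary}

\begin{proof}
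Apply the theorem to $(x_1,x_2,x_3,-y_1,-y_2,-y_3)$. Two entries of a triple never add up to zero, so each pair has the form $(x_s,-y_{s'})$.
\end{proof}

For arbitrary orders a weaker statement suffices. Its proof uses the equidistribution of Galois orbits of torsion points, an elementary case of~\cite{B}.

\begin{lemma}\label{lem-comm}
There is a finite set $\mathcal R\subset\ZZ_{>0}\times\ZZ^2$ with the following property. If $x$ and $y$ are triples of the same type, then for each $s$ there is $(M,k,l)\in\mathcal R$ with $My_s=kx_1+lx_2$.
\end{lemma}

\begin{proof}
By symmetry we may take $s=1$. Suppose the statement is false, and enumerate $\ZZ_{>0}\times\ZZ^2$. For each $i$, choose two triples of the same type that violate the first $i$ relations. Let $\theta_i=(x_1,x_2,y_1,y_2)\in(\QQ/\ZZ)^4$ be the corresponding point. We regard the six entries $x_s,y_s$ as linear forms on $(\RR/\ZZ)^4$.

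After a diagonal extraction, for each $\lambda\in\ZZ^4$ either $\lambda\cdot\theta_i$ is eventually constant or its order tends to infinity. The vectors of the first kind form a saturated subgroup $L\subset\ZZ^4$.

Consider the uniform probability measure on the set of generators of the group $\ZZ\theta_i$. Its Fourier coefficient at $\lambda$ is $\mu(o)/\varphi(o)$, where $o$ is the order of $\lambda\cdot\theta_i$, and $\mu,\varphi$ are the M\"obius and Euler functions. So these measures converge weakly to a measure $\mathfrak m$ whose Fourier coefficients vanish outside $L$. Thus $\mathfrak m$ is invariant under the torus $L^\perp$.

Each of the six forms is non-zero $\mathfrak m$-almost everywhere. Indeed, a form in $L$ has almost everywhere a fixed order greater than $1$, and a form outside $L$ is uniformly distributed. Put
\[
\psi:=\textstyle\sum_s\langle x_s\rangle-\sum_s\langle y_s\rangle .
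\]
The set where the six forms and $\psi$ are all non-zero is open, and it is null for each of the approximating measures. Hence $\psi=0$ almost everywhere for $\mathfrak m$.

No form $My_1-kx_1-lx_2$ with $M>0$ lies in $L$. Otherwise a multiple of it would vanish at $\theta_i$ for all large $i$, against our choice. So there is $v\in\ZZ^4$, orthogonal to $L$, with $x_1(v)=x_2(v)=0$ and $y_1(v)\neq0$. The measure $\mathfrak m$ is invariant under translation by $\tau v$, $\tau\in\RR/\ZZ$. By Fubini's theorem there is a point $\theta$, at which the six forms are non-zero, such that $\psi(\theta+\tau v)=0$ for almost all $\tau$.

Integrate over $\tau$. The first sum in $\psi$ is constant, equal to $1$ or $2$. At least two of the $y_s$ are non-constant along $v$, since their sum is zero, and each of these has mean $\frac12$. The third has mean in $(0,1)$. So the second sum has mean strictly between $1$ and $2$, a contradiction.
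\end{proof}

\section{Irregularity of abelian covers}

Throughout this section, $\C$ has at most three local branches at each point, and $\pi$ is a resolution of height $h$. An exceptional curve is a \emph{median} if three of its directions contain a branch. Each of these three directions then contains exactly one branch. Since the dual graph is a tree, there is at most one median over each point.

A \emph{triple pencil} is a pencil with three members supported on $\C$. Let $\nu(\C)$ be the number of triple pencils.

\begin{lemma}\label{lem-triple}
A triple pencil $f$ is a morphism on $X$. Its horizontal exceptional curves are the medians over its base points. It has exactly three members supported on $\C$, and their components have multiplicity at most $h$.
\end{lemma}

\begin{proof}
Let $F_1,F_2,F_3$ be three members supported on $\C$, lying over $t_1,t_2,t_3$. Suppose $f$ is not a morphism on $X$, and resolve it by a minimal sequence of further blow-ups. The last exceptional curve is horizontal, and meets the rest of the total transform of $D$ in at most two points. But it meets the fibers over $t_1,t_2,t_3$, which are disjoint and supported on that total transform. This is impossible.

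Let $E$ be a horizontal exceptional curve, and write $F_1-F_2=\sum u_i\C_i$. Then $m_E(u)=0$. The restriction of $F_1/F_2$ to $E$ has order $m_{\Gamma_j}(u)$ at $E\cap\Gamma_j$, and no other zeros or poles. By~\eqref{eq-dir}, this order is zero if the direction $j$ contains no branch. The same holds for $F_1/F_3$.

Hence $t_1,t_2,t_3$ have at most three preimages in $E$ altogether, all in directions containing a branch. So $E$ is a median and each $t_s$ has one preimage. By the Riemann--Hurwitz formula, $f|_E$ has degree one. Now~\eqref{eq-dir} shows that the branch $\delta$ in the direction $j$ over $t_s$ belongs to $F_s$, with multiplicity $\Delta_j/c_\delta\le h$.

Every component of $F_s$ passes through a base point, which proves the bound. A fourth member supported on $\C$ would give a fourth branch at a base point.
\end{proof}

The general fiber of a triple pencil $f$ on $S_\C$ is connected, so $f$ is surjective on fundamental groups. Hence a character $\rho$ of the thrice-punctured line has the same order as $f^*\rho$.

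\begin{lemma}\label{lem-unique}
A non-coordinate character $\chi$ of admissible order is the pull-back of a character of the thrice-punctured line by at most one triple pencil.
\end{lemma}

\begin{proof}
Let $\chi=f^*\rho=f'^*\rho'$. Since $\chi$ is non-coordinate, $\C$ is the union of the three special members of either pencil. Let $P$ be a base point of $f$, with median $E$ and branches $\delta_1,\delta_2,\delta_3$ in the directions $1,2,3$.

Suppose that $P$ is not a base point of $f'$. Then the three branches lie in one member of $f'$. So $w_{\delta_s}=m_sz$, where $1\le m_s\le h$ and $z\neq0$ is a local monodromy of $\rho'$. We have $m_E(w)=0$, and all $\Delta_j$ are prime to the order of $\chi$. Thus~\eqref{eq-zero} and~\eqref{eq-dir} give
\[
\big(c_{\delta_1}m_1\Delta_2\Delta_3+c_{\delta_2}m_2\Delta_1\Delta_3+c_{\delta_3}m_3\Delta_1\Delta_2\big)\,z=0 .
\]
The coefficient is a positive integer at most $3h^4$, which contradicts admissibility.

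By symmetry, $f$ and $f'$ have the same base points. By Lemma~\ref{lem-triple} they have the same horizontal components in $D$. The divisor on $X$ of the quotient of two special members of $f$ is therefore vertical for $f'$. So $f$ is constant on the general fiber of $f'$, and the two pencils coincide.
\end{proof}

\begin{theorem}\label{thm-main}
Let $\C$ have at most three local branches at each point. Let $\chi$ be a non-coordinate character whose order $n$ is admissible for some resolution of $\C$. Then $H^1(S_\C,\CC_\chi)\neq0$ if and only if $\C$ is the union of three members of a pencil $f$ and $\chi=f^*\rho$ for a character $\rho$ of the thrice-punctured line. In that case $f$ is unique and $\dim H^1(S_\C,\CC_\chi)=1$.
\end{theorem}

\begin{proof}
If $\chi=f^*\rho$, then $\rho$ is non-trivial at each puncture. Its first cohomology is a line, and it injects into that of $\chi$. Conversely, assume $\chi\in\V(\C)$ and fix a factor $V$. Every positive integer up to $3h^4$ acts invertibly on $G$.

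\smallskip\noindent\emph{Step 1. All base divisors have the same triple.}
Let $E$ be a base divisor. By~\eqref{eq-dir}, $m_{\Gamma_j}(w)=0$ for each direction without branches. By Proposition~\ref{prop-base}(1), $E$ is then a median and has a triple. By Proposition~\ref{prop-type} and Corollary~\ref{cor-perm}, there is one triple $x$ with the following property. At every base divisor, the three directions containing a branch can be numbered $1,2,3$ so that $m_{\Gamma_s}(w)=x_s$. Fix such numberings.

\smallskip\noindent\emph{Step 2. The lattice $\Lambda$ is non-zero.}
Let $\delta$ be the branch in the direction $s$ of a base divisor. Attach to it the linear form
\[
\lambda_\delta(\xi):=(\Delta_s/c_\delta)\,\xi_s
\qquad\text{on}\qquad
\Pi:=\{\xi\in\QQ^3\mid\xi_1+\xi_2+\xi_3=0\}.
\]
By~\eqref{eq-dir} we have $w_\delta=\lambda_\delta(x)$ in $G$.

Let $\delta$ and $\delta'$ be two such branches on the same component of $\C$. Then
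\begin{equation}\label{eq-forms}
c_\delta c_{\delta'}(\lambda_\delta-\lambda_{\delta'})=b\,\xi_s-b'\xi_{s'},\qquad 1\le b,b'\le h^2,
\end{equation}
where possibly $s=s'$, and this form vanishes at $x$.

Take any two of the forms~\eqref{eq-forms}, together with $\xi_1+\xi_2+\xi_3$. The determinant of these three forms is a sum of at most three non-zero terms, each of absolute value at most $h^4$. If it were non-zero, it would be invertible modulo $n$, and we would get $x=0$. So the forms~\eqref{eq-forms} span a space of dimension at most one on $\Pi$. They have a common zero $\xi\in\Pi\setminus\{0\}$.

By Proposition~\ref{prop-base}(2), each $\C_i$ has a branch $\delta$ as above. Put $u_i:=\lambda_\delta(\xi)$. This does not depend on the choice of $\delta$, and $u\ne0$ because $\xi\neq0$. At each base divisor $E$,
\[
\sum_s(c_{\delta_s}/\Delta_s)\,u_{\delta_s}=\xi_1+\xi_2+\xi_3=0 .
\]
So $m_E(u)=0$ by Lemma~\ref{lem-dir}, and a multiple of $u$ lies in $\Lambda$.

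\smallskip\noindent\emph{Step 3. The cover $\Sigma$ has three branch points.}
Let $f$ and $\Sigma$ be given by Proposition~\ref{prop-base}(3), and let $k\ge3$ be the number of branch points. Let $E$ be a base divisor, and let $e$ be the degree of $f|_E$.

At a point of $E$ over $t$ with ramification index $\varepsilon$, the local monodromy of $\hat E$ is $\varepsilon\rho_t$. It is non-zero at exactly three points. At every other point over a branch point, $\varepsilon$ is a multiple of the order of $\rho_t$, so $\varepsilon\geq7$. The $k$ branch points thus have at most $3+(ke-3)/7$ preimages in $E$. The Riemann--Hurwitz formula gives
\[
2e-2\ge\tfrac67(ke-3),\qquad\text{that is,}\qquad(6k-14)\,e\le4 .
\]
Hence $k=3$ and $e=1$.

\smallskip\noindent\emph{Step 4. The three special fibers are supported on $D$.}
Suppose that the fiber over a branch point $t$ contains, with multiplicity $m$, the strict transform $\tilde R$ of an irreducible plane curve $R\not\subset\C$. By~\eqref{eq-fiber} we have $m\rho_t=0$, so $m>h$.

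The curve $R$ meets the general member of the pencil. It must do so at a point $P$ over which there is a horizontal exceptional curve $E$. This curve is a base divisor, so it is the median, and it is the only horizontal curve over $P$. By Step 3, $f^*t\cdot E=1$. In particular $\tilde R$ does not meet $E$.

So $\tilde R$ meets an exceptional curve in some direction $j$ at $E$. The exceptional curves in that direction are vertical and form a connected set, so they all lie in $f^*t$. Let $\mathbf m$ be the vector of their multiplicities in $f^*t$. Each of them has intersection number zero with the fiber. Hence $Q_j\mathbf m$ is the vector of their intersection numbers with the rest of the fiber. This vector is non-negative, and one of its entries is at least $m$.

All entries of $Q_j^{-1}$ are at least $1/\Delta_j$. Therefore $\Gamma_j$ has multiplicity at least $m/\Delta_j>1$ in $f^*t$. This contradicts $f^*t\cdot E=1$.

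\smallskip
Every $\C_i$ is vertical and has $w_i\ne0$, so by~\eqref{eq-fiber} it lies in one of the three special fibers. Thus $\C$ is the union of three members of $f$, and $\chi=f^*\rho$, where $\rho$ is the monodromy of $\Sigma$.

By Lemma~\ref{lem-unique}, all factors of $\chi$ give the same pencil. So they all lie in $H^1(\Sigma,\QQ)$, whose faithful eigenspaces are lines. Lemma~\ref{lem-eigen} now gives the dimension.
\end{proof}

For a triple pencil $f$, let $T_f$ be the two-dimensional torus of characters $f^*\rho$. Let $T_f^\circ\subset T_f$ consist of the characters that are non-trivial on every meridian on which $T_f$ is non-trivial.

\begin{corollary}\label{cor-irr}
Let $\C$ have at most three local branches at each point. Let $Z$ be a smooth model of an abelian cover of $\PP^2$, unbranched outside $\C$, whose group $K$ has admissible order. Then
\[
2q(Z)=\sum_f\#\big(\hat K\cap T_f^\circ\big),
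\]
where $\hat K$ is the character group of $K$ and $f$ runs over the triple pencils. The right-hand side depends only on the weak combinatorial type of $\C$ and on the images of the meridians in $K$. In particular, if $K=H_1(S_\C,\ZZ/n)$ with $n$ admissible, then
\[
q(Z)=\nu(\C)\,\frac{(n-1)(n-2)}2 .
\]
\end{corollary}

\begin{proof}
For $1\ne\chi\in\hat K$, let $\C_\chi$ be the union of the components along which $\chi$ ramifies. Decomposing $H^1(Z,\CC)$ into eigenspaces and using Lemma~\ref{lem-eigen} gives the known formula~\cite{S,L01}
\[
2q(Z)=\sum_{\chi\neq1}\dim H^1(S_{\C_\chi},\CC_\chi).
\]
Theorem~\ref{thm-main} applies to each $\C_\chi$, since the height does not increase.

Let $\rho$ have admissible order. The multiplicities in Lemma~\ref{lem-triple} are prime to that order. So $f^*\rho\in T_f^\circ$ if and only if $\rho$ is non-trivial at all three punctures, and then $f^*\rho$ ramifies exactly along the three special members. This proves the first formula. There are $(n-1)(n-2)$ such $\rho$ with $\rho^n=1$, which gives the second.

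By Theorem~\ref{thm-known}, the $T_f$ are the positive-dimensional components of $\V(\C)$ through $1$. They depend only on the weak combinatorial type by Theorem~\ref{thm-cm}.
\end{proof}

\section{Uniform torsion in characteristic varieties}

We now allow arbitrary singularities and arbitrary orders, and we use minimal resolutions.

\begin{definition}
A singularity is \emph{trivalent} if every exceptional curve over it has at most three directions and, whenever it has three, each of them contains at most one branch.
\end{definition}

Irreducible germs are trivalent. So are all simple singularities: their dual trees, with the branches included, are chains or stars with three arms, and the branches are end vertices.

The next lemma shows that a non-zero $\Lambda$ lets $\chi$ move inside $\V(\C)$. With the notation of \S\ref{sec-cover}, let $T_\Lambda\subset(\CC^*)^r$ be the subtorus with cocharacter lattice $\Lambda$.

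\begin{lemma}\label{lem-move}
$\chi\cdot T_\Lambda\subset\V(\C)$.
\end{lemma}

\begin{proof}
We may assume $\Lambda\ne0$. Let $f$ be as in Proposition~\ref{prop-base}(3). For $t\in\PP^1$, let $m_t$ be the greatest common divisor of the multiplicities of the components of $f^*t$ not contained in $D$. Put $m_t=0$ if there are no such components. The general fiber of $f$ on $S_\C$ is connected. So $f$ induces a surjection from $\pi_1(S_\C)$ onto the orbifold group
\[
\Omega=\Big\langle\gamma_t\ (m_t\ne1)\ \Big|\ \prod\gamma_t=1,\ \gamma_t^{m_t}=1\Big\rangle .
\]

By~\eqref{eq-fiber}, $\chi$ comes from a character of $\Omega$, which is non-trivial on at least three generators. For $u\in\Lambda$, write $\prod C_i^{u_i}=R_u\circ f$. The zeros and poles of $R_u$ have $m_t=0$. So $T_\Lambda$ comes from a torus of characters of $\Omega$. A general point of $\chi\cdot T_\Lambda$ therefore comes from a character $\rho'$ that is still non-trivial on $k\ge3$ generators.

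To construct cocycles for $\rho'$, assign arbitrary values to these $k$ generators and zero to the others. The relations $\gamma_t^{m_t}=1$ impose no condition, and the product relation imposes one. The coboundaries form a line. Hence $\dim H^1(\Omega,\CC_{\rho'})\geq k-2>0$, and this group injects into the cohomology of $S_\C$. The lemma follows because $\V(\C)$ is closed.
\end{proof}

\begin{theorem}\label{thm-uniform}
Let $\mathcal S$ be a finite set of topological types of plane curve singularities, and let $k\geq0$. There is an integer $N=N(\mathcal S,k)\ge1$ with the following property.

Let $\C$ be a reduced plane curve whose singularities have their types in $\mathcal S$. Suppose that at most $k$ components of $\C$ pass through non-trivalent singular points. Then every non-coordinate component of $\V(\C)$ has the form $\tau\cdot T$, where $T$ is a subtorus and $\tau^N=1$.
\end{theorem}

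\begin{proof}
Below, ``bounded'' means bounded in terms of $\mathcal S$ and $k$. Let $W$ be a non-coordinate component. By Theorem~\ref{thm-known}, it is a torsion translate of a subtorus $T$. Choose a non-coordinate torsion character $\chi\in W$ lying on no other component, and fix a factor $V$ of $\chi$. By Lemma~\ref{lem-move}, $T_\Lambda\subset T$.

\smallskip
We first show that the $w_i$ take a bounded number of distinct values. Apart from at most $k$ exceptions, the components $\C_i$ pass only through trivalent singular points. By Proposition~\ref{prop-base}(2), such a component has a branch $\delta$ at a trivalent point that carries a base divisor $E$.

This divisor has exactly three directions, so it has a triple $y$. The branch $\delta$ is alone in its direction $s$, so~\eqref{eq-dir} reads
\[
c_\delta w_i=\Delta_s\,y_s .
\]
Fix one triple $x$ that arises in this way. By Proposition~\ref{prop-type} and Lemma~\ref{lem-comm}, $y_s$ lies in a subset of $\QQ/\ZZ$ of bounded size that depends only on $x$. The integers $c_\delta$ and $\Delta_s$ are bounded, so the same is true of $w_i$.

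\smallskip
Now group the components of $\C$ according to the value of $w_i$. Restrict the forms $m_E$, for $E$ a base divisor, to the vectors that are constant on each group. Each coefficient of a restricted form is at most the multiplicity of $E$ in $\pi^*\C$, and so is bounded. After deleting repeated rows, we obtain an integer matrix with a bounded number of columns and bounded entries. Only finitely many such matrices exist. Let $N$ be a common multiple of all their non-zero elementary divisors.

The vector $w$ is constant on each group and satisfies $m_E(w)=0$ for every base divisor. The Smith normal form then gives $Nw\in\Lambda\otimes\QQ/\ZZ$. Thus $\chi^N\in T_\Lambda\subset T$. Choose $\theta\in T$ with $\theta^N=\chi^N$, and put $\tau=\chi\theta^{-1}$.
\end{proof}

\begin{corollary}
For every $\mu$ there is an integer $N$ such that, for all plane curves with simple singularities of Milnor number at most $\mu$, every non-coordinate component of $\V(\C)$ is a subtorus translated by a point of order dividing $N$. In particular, the isolated non-coordinate points have order dividing $N$.
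\end{corollary}

\begin{remark}
Suppose that the cover of a base divisor has four or more branch points. Then its faithful eigenspaces have dimension at least two, and $V$ may be a proper substructure. Proposition~\ref{prop-type} weakens to an inequality between Hodge numbers. This is the only reason for the hypothesis on $k$, and we do not know whether that hypothesis can be dropped.
\end{remark}

\section{Examples}

\subsection{Local conditions do not bound the order}\label{ex-local}
Let $p\geq7$ be prime. Take a subgroup $\ZZ/p$ of a smooth cubic, with a flex as origin, and let $\C$ be the union of the $p-1$ lines dual to its non-zero points. This arrangement has only double and triple points. Three lines are concurrent exactly when their labels add up to zero.

The non-coordinate character $w_i=i/p$ has order $p$, and it satisfies $m_E(w)=0$ at every triple point. So it has non-zero local cohomology at all of them. On the other hand, here $h=1$, so by Lemma~\ref{lem-triple} a character pulled back by a triple pencil and non-trivial on all meridians takes at most three values on them. Since $w$ takes $p-1$ values, Theorem~\ref{thm-main} shows that its global first cohomology vanishes.

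\subsection{The bounds must depend on the local types}
Let $p$ be an odd prime, $F$ a general form of degree $p$, and $L$ a linear form. The curve $\C=\{F\,(F+L^p)=0\}$ has two smooth components, which meet at $p$ points of type $\mathbb A_{2p-1}$. Its minimal resolution has height $p$.

The function $F/(F+L^p)$ maps $S_\C$ onto $\CC^*$, with a fiber of multiplicity $p$ over $1$. The character $w=(1/p,1/p)$ comes from a character of the orbifold group that is non-trivial at $0$, $1$ and $\infty$. Hence it lies in $\V(\C)$, although $\C$ has no triple pencil. So the bound on the primes in Theorem~\ref{thm-main} has to grow with $h$. This character lies on a component translated by a point of order $p$, so the integer $N$ of Theorem~\ref{thm-uniform} also has to depend on $\mathcal S$.

\subsection{A computation of the irregularity}
The dual Hesse arrangement $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$ has twelve triple points and no other singularities. Its triple pencils are twelve pencils of lines and four pencils of cubics, so $\nu=16$. For $n$ prime to $30$, Corollary~\ref{cor-irr} gives $q=8(n-1)(n-2)$, in agreement with the known value for this curve~\cite{L01}. Small primes do behave differently here. The character with all $w_i=1/3$ comes from each of the four pencils of cubics, and its first cohomology has dimension two.

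\end{document}
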